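\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm b}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\t}[1]{\textnormal{#1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\sEnd}{\underline{End}}
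\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[\textsc{The Relative NC Bondal--Orlov Problem}]{\textsc{The Relative Noncommutative Bondal--Orlov Problem in Dimensions Four and Five}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In dimension at most three, Iyama and Wemyss connect any two noncommutative crepant resolutions by a derived equivalence, and their equivalence fixes all common summands. We show that this statement is false in every dimension $d\geq5$. On a five-dimensional quotient by $S_4$ we construct infinitely many resolutions, locally related by mutation, no two of which admit an equivalence fixing their common summand. In dimension four we prove that resolutions which are locally related by mutation always admit such an equivalence globally.
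\end{abstract}
\maketitle
\parindent 20pt
\parskip 0pt

\section{Introduction}

The Bondal--Orlov conjecture on crepant resolutions \cite{BO} has the following algebraic counterpart, which goes back to Van den Bergh.

\begin{conj}[{\cite[4.6]{VdB}, \cite[1.4]{IW1}}]\label{NCBO}
Any two noncommutative crepant resolutions (=NCCRs) of a normal Gorenstein domain $R$ are derived equivalent.
\end{conj}

Here a non-zero reflexive $R$-module $M$ \emph{gives an NCCR} if $\End_R(M)$ has finite global dimension and is a maximal Cohen--Macaulay (=CM) $R$-module.

For $\dim R\leq3$ the conjecture was proved by Iyama--Reiten \cite{IR}, and over CM rings by Iyama--Wemyss \cite{IW1}; see \cite{Hi} for a recent extension. In higher dimension there is the depth criterion of \cite{IW1}, a reduction along regular sequences \cite{En}, and there are families of examples in which the equivalence is a chain of mutations \cite{Ha,HH}.

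The equivalence of \cite{IW1} is given by the tilting module $\Hom_R(M,N)$, so it does not move the summands shared by $M$ and $N$. Likewise a mutation functor does not move the summands that are not being mutated. We give this property a name.

\begin{defin}\label{relative}
Suppose that $M$ and $N$ give NCCRs, and let $L\in\add M\cap\add N$. We call $\End_R(M)$ and $\End_R(N)$ \emph{derived equivalent relative to $L$} if some triangle equivalence $\Db(\md\End_R(N))\to\Db(\md\End_R(M))$ takes $\add\Hom_R(N,L)$ onto $\add\Hom_R(M,L)$.
\end{defin}

We do not ask that the equivalence be $R$-linear. For $L\neq0$ both NCCRs resolve the singular algebra $\End_R(L)$, and \ref{relative} is a weak way of saying that they are equivalent \emph{as resolutions}, in the spirit of \cite{BO,Ku}. Thus the full higher-dimensional analogue of what is known for threefolds is the following.

\begin{question}\label{Q}
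Are any two NCCRs of $R$ derived equivalent relative to every common summand?
\end{question}

The local evidence is encouraging. When $L$ generates $M$ away from a point, \ref{Q} is closely tied to the problem of lifting cluster tilting objects to silting objects \cite{IY}. Hanihara--Iyama show that the obvious lift need not work, but conjecture that some lift always does \cite{HI}. Our main result answers \ref{Q} negatively in every dimension $d\geq 5$.

\begin{thm}\label{mainintro}(=\ref{patch}, \ref{main})
Let $G\cong S_4$ be the group of permutations and even sign changes of $x_1,x_2,x_3$, acting on $t_1,t_2,t_3$ through the underlying permutations. Consider the five-dimensional normal Gorenstein domain
\[
R=\big(\C[t_1,t_2,t_3,x_1,x_2,x_3]/(t_1t_2t_3-1)\big)^G.
\]
There are CM modules $N_k=L\oplus Y_k$ $(k\geq0)$, all giving NCCRs, such that:\\
\t{(1)} The $N_k$ have the same additive closure away from one closed point. At that point their completions are iterated mutations of each other at a single indecomposable summand.\\
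\t{(2)} If $k\neq l$, then $\End_R(N_k)$ and $\End_R(N_l)$ are not derived equivalent relative to $L$.\\
Statement \t{(2)} remains true after adjoining any number of polynomial variables to $R$.
\end{thm}

The obstruction is global. The locus where $L$ fails to generate $N_k$ is a curve. At a general point of the curve mutation has period three, but at three special points it has infinite order. Periodicity allows us to mutate the \emph{module} at one special point only, whereas a \emph{tilting complex} must be mutated equally often along the whole curve. The closest earlier work we know is that of Donovan--Wemyss \cite{DW}, who globalize twist functors along such loci under a CM and sphericality hypothesis on the contraction algebra.

Our second result shows that five is the first dimension in which local mutations can fail to give a global equivalence.

\begin{thm}\label{fourintro}(=\ref{four})
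Let $R$ be a four-dimensional normal Gorenstein domain, finitely generated over $\C$. Suppose that $M$ and $N$ give NCCRs, and let $L\in\add M\cap\add N$, possibly zero. Assume that at each of the finitely many maximal ideals $\m$ with $\depth\Hom_R(M,N)_\m=2$, the completion of $N$ is reached from that of $M$ by mutations at indecomposable summands not occurring in the completion of $L$. Then $\End_R(M)$ and $\End_R(N)$ are derived equivalent relative to $L$.
\end{thm}

No compatibility between the mutations at different points is required.

We stress that these theorems fall short of deciding \ref{NCBO} itself. We make no claim about equivalences in \ref{mainintro} that move $L$, and \ref{fourintro} has a local hypothesis. Nor does \ref{mainintro} contradict the conjecture of \cite{HI}, which corresponds to finite dimensional contraction algebras.

\medskip
\noindent
{\bf Conventions.}
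As in \cite{IW1}, modules are left modules and $fg$ is $f$ followed by $g$. The letter $R$ denotes a normal Gorenstein domain which is either finitely generated over $\C$, or the completion of such a ring at a maximal ideal. Completion at $\m$ is written $\wh{(-)}_\m$, or just $\wh{(-)}$. Modules giving NCCRs, and tilting complexes, are considered up to additive closure.

\section{Preliminaries}\label{prelim}

Here we collect what we need about duality, mutation and silting reduction. All of it is known or follows quickly from known results.

Recall that for $0\neq L\in\refl R$ the functor $\Hom_R(L,-)$ is an equivalence from $\refl R$ to the $\End_R(L)$-modules that are reflexive over $R$, and that $\End_R(L)$ is a symmetric $R$-algebra \cite[2.4]{IR}. Hence if $\Lambda$ is an NCCR, then
\begin{equation}\label{duality}
\RHom_R(\RHom_\Lambda(P,Q),R)\cong\RHom_\Lambda(Q,P)
\end{equation}
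for all $P,Q\in\Db(\md\Lambda)$. This has two consequences. First, if $V$ has finite length, then $\Ext^i_\Lambda(V,Q)$ is dual to $\Ext_\Lambda^{\dim R-i}(Q,V)$. Second, if $\RHom_\Lambda(P,P)$ lies in degrees $\leq0$, then its dual lies in degrees $\geq 0$. So every silting complex over $\Lambda$ is tilting, and its endomorphism ring is CM.

We use the main theorem of \cite{IW1} in the following form.

\begin{thm}[{\cite[1.7]{IW1}}]\label{IW}
Suppose that $M$ and $N$ give NCCRs, and let $\p\in\Spec R$. If $\dim R_\p\leq3$, or if $\dim R_\p=4$ and $\depth\Hom_R(M,N)_\p\geq3$, then $\Hom_R(M,N)_\p$ is a tilting $\End_R(M)_\p$-module of projective dimension at most one.
\end{thm}

In the second case both depth conditions of \cite{IW1} hold because $\Hom_R(N^*,M^*)\cong\Hom_R(M,N)$, and the bound on projective dimension is the Auslander--Buchsbaum formula.

For the rest of this section suppose that $M=L\oplus X$ gives an NCCR $\Lambda$, with $L\neq0$, and put $B=\End_R(L)$. Let $\mathcal C_L$ be the category of those $Y\in\refl R$ for which $\Hom_R(L,Y)$ is CM, modulo the maps factoring through $\add L$. We write $\sHom$ and $\sEnd$ for morphisms in $\mathcal C_L$. These are finitely generated $R$-modules, and they commute with localization and completion.

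As $B$ is symmetric and CM, we have $\Ext_B^i(-,B)\cong\Ext^i_R(-,R)$. Therefore Buchweitz's theorem \cite{Bu} gives an equivalence
\begin{equation}\label{buch}
\Hom_R(L,-)\colon\mathcal C_L\xrightarrow{\ \sim\ }\Db(\md B)/\Kb(\proj B).
\end{equation}
The shift $[-1]$ corresponds to the functor $\Omega$ which takes the kernel of a right $\add L$-approximation. Its inverse takes the reflexive hull of the cokernel of a left $\add L$-approximation. The \emph{iterated mutations of $M$ at $X$} are the modules
\[
\mu^nM:=L\oplus\Omega^nX\qquad(n\in\Z).
\]

\begin{lemma}[{\cite[\S6]{IW2}}]\label{mutation}
Every $\mu^nM$ gives an NCCR. If $X\to L_0$ is a left $\add L$-approximation, then the sum of $\Hom_R(M,L)$ and the cokernel of $\Hom_R(M,X)\to\Hom_R(M,L_0)$ is a tilting $\Lambda$-module. Its endomorphism ring is $\End_R(\mu^{-1}M)$, with the first summand corresponding to $L$.
\end{lemma}

Now consider the Verdier quotient $\mathcal T_L:=\Db(\md\Lambda)/\thick\Hom_R(M,L)$. Morphism spaces in $\Db(\md\Lambda)=\Kb(\proj\Lambda)$ are finitely generated over $R$, so $\add\Hom_R(M,L)$ is functorially finite and silting reduction applies.

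\begin{lemma}\label{reduction}
\t{(1)} {\rm\cite[3.6, 3.7]{IY}} The functor $\Hom_R(M,-)$ embeds the image of $\add M$ in $\mathcal C_L$ fully faithfully into $\mathcal T_L$. Silting subcategories of $\Db(\md\Lambda)$ containing $\Hom_R(M,L)$ correspond bijectively to silting subcategories of $\mathcal T_L$.\\
\t{(2)} {\rm\cite[2.9]{IY}} A triangulated category with an idempotent complete silting subcategory is idempotent complete.
\end{lemma}

\begin{lemma}\label{complements}
Suppose that $R$ is complete local and $X\notin\add L$ is indecomposable. Let $P$ be a tilting complex over $\Lambda$ with $\Hom_R(M,L)\in\add P$. Then there is $n\in\Z$ such that:\\
\t{(1)} In $\mathcal T_L$, the object $P$ is a non-zero sum of copies of $\Hom_R(M,X)[-n]$. The integer $n$ determines $\add P$.\\
\t{(2)} There is an equivalence $\add P\simeq\add\mu^nM$ taking $\Hom_R(M,L)$ to $L$.
\end{lemma}
\begin{proof}
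By \cite[3.6]{IY}, $\mathcal T_L$ is an additive subfactor of $\Kb(\proj\Lambda)$, hence Krull--Schmidt. It has the indecomposable silting object $\Hom_R(M,X)$, so its basic silting objects are the shifts of this one \cite[2.26]{AI}. Together with \ref{reduction}(1) this gives (1), and shows that $P$ is an iterated silting mutation of $\Lambda$. The tilting module in \ref{mutation} is the case $n=-1$. Iterating the corresponding equivalences and their inverses gives (2).
\end{proof}

We will tell the $\mu^nM$ apart using the following numbers.

\begin{defin}\label{betti}
In the situation of \ref{complements}, let $\beta_j(M)$ be the number of indecomposable summands, counted with multiplicity, of the $j$-th term in the minimal projective resolution of the $B$-module $\Hom_R(L,X)$. We call $(\beta_j(M))_{j\geq0}$ the \emph{Betti sequence} of $M$.
\end{defin}

The Betti sequence depends only on the additive category $\add M$ with its subcategory $\add L$. Minimal syzygies of CM $B$-modules have no projective summands, so
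\begin{equation}\label{shift}
\beta_j(\mu^{n+1}M)=\beta_{j+1}(\mu^nM)\qquad(n\in\Z,\ j\geq0).
\end{equation}

\section{Proof of Main Theorem}\label{mainsection}

In this section $S=\C[t_1,t_2,t_3,x_1,x_2,x_3]/(t_1t_2t_3-1)$, and $G$ and $R=S^G$ are as in \ref{mainintro}. The group preserves the volume form $d\log t_1\wedge d\log t_2\wedge dx_1\wedge dx_2\wedge dx_3$. So it acts freely in codimension one, $R$ is Gorenstein, and $\End_R(S)\cong S\#G$ is an NCCR.

For a representation $\tau$ of $G$, write $M_\tau=(S\otimes\tau)^G$. Let $\rho=\C e_1\oplus\C e_2\oplus\C e_3$ be the representation by signed permutations, and set
\[
X=M_\rho,\qquad L=\bigoplus_{\tau\text{ irreducible},\ \tau\not\cong\rho}M_\tau,\qquad M=L\oplus X.
\]
Then $\add M=\add S$ and $R\in\add L$. All representations that appear below are self-dual.

Let $D\subset G$ be the subgroup of order eight generated by the sign changes and the transposition $(23)$. Its fixed locus in $\Spec S$ is the curve
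\[
C=\{(t^{-2},t,t,0,0,0)\mid t\in\C^*\}.
\]
Let $Z$ be the image of $C$ in $\Spec R$. The three points of $C$ with $t^3=1$ have stabilizer $G$, and we call their images $\m_0,\m_1,\m_2$ the \emph{special points}. All other points of $C$ have stabilizer $D$.

\begin{lemma}\label{local}
Let $\m$ be a closed point of $\Spec R$.\\
\t{(1)} If $\m\notin Z$, then $\wh X\in\add\wh L$.\\
\t{(2)} If $\m\in Z$, then $\wh X$ has exactly one indecomposable summand outside $\add\wh L$, with multiplicity one.\\
\t{(3)} If $\m\in Z$ is not special, then $\Omega^3\wh X\cong\wh X$ in $\mathcal C_{\wh L}$.
\end{lemma}
\begin{proof}
Let $H$ be the stabilizer of a point above $\m$, and $V$ the tangent space at that point. Then $\wh R=\C[[V]]^H$, and $\wh{M_\tau}$ is the module of covariants of $\tau|_H$. By Frobenius reciprocity, the indecomposable summands of $\wh M$ outside $\add\wh L$ correspond to those irreducible representations $\sigma$ of $H$ for which $\Ind_H^G\sigma$ is a multiple of $\rho$.

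The character of $\rho$ is non-zero on transpositions and on $4$-cycles. So if such a $\sigma$ exists, $H$ contains an element of each kind, and $H$ is $G$ or a conjugate of $D$. This proves (1), and (2) is clear when $H=G$.

For $H=D$ we have $\rho|_D=\sigma\oplus\phi$, with $\sigma=\C e_1$ and $\phi=\C e_2\oplus\C e_3$ irreducible. Here $\Ind_D^G\sigma=\rho$, whereas $\phi$ also occurs in $\rho\otimes\sgn$. This proves (2).

For (3), write $V=\C\oplus W$, where $W=\sgn\oplus\sigma\oplus\phi$. We have $\wedge^2\phi=\sgn\otimes\sigma$, which is non-trivial. It follows that $W$, $\wedge^2W$ and $\wedge^3W\cong W$ have no $D$-invariants. Tensor the Koszul complex on $W$ with $\sigma$ and take invariants. Writing $K_\tau$ for the $\wh R$-module of covariants of $\tau$, we get a complex
\[
0\to K_\sigma\to K_{\sigma\otimes\wedge^3W}\to K_{\sigma\otimes\wedge^2W}\to K_{\sigma\otimes W}\to K_\sigma\to0
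\]
whose three middle terms lie in $\add\wh L$. The homology of the twisted Koszul complex is $\sigma$-isotypic, so this complex becomes exact on applying $\Hom_{\wh R}(\wh L,-)$. Thus $\Omega^3K_\sigma\cong K_\sigma$.
\end{proof}

The periodicity in \ref{local}(3) does not survive at the special points.

\begin{prop}\label{unbounded}
The Betti sequence of $\wh M$ is the same at all three special points, and it is unbounded.
\end{prop}
\begin{proof}
At each special point the tangent space is $V=V_2\oplus\rho$, where $V_2$ is the two-dimensional irreducible representation. This gives the first claim. Bigrade $\C[V]$ by giving $V_2$ weight $a$ and $\rho$ weight $b$. The minimal resolution in \ref{betti} is the completion of a minimal bigraded resolution over $\C[V]^G$. Viewed as a complex of equivariant $\C[V]$-modules, this has the form
\begin{equation}\label{res}
\cdots\to\C[V]\otimes E_1\to\C[V]\otimes E_0\to\C[V]\otimes\rho\to0.
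\end{equation}
Here $E_j$ is a bigraded representation with $\beta_j$ irreducible summands, none isomorphic to $\rho$, and the homology of \eqref{res} is $\rho$-isotypic. By minimality $E_j$ lies in total degrees $\geq j+1$.

Take Euler characteristics in the ring of power series in $a,b$ over the representation ring of $G$. The class of $\C[V]$ is the inverse of the virtual character
\[
\lambda(g)=\det(1-ag|_{V_2})\det(1-bg|_\rho).
\]
So for some $u\in\Z[[a,b]]$ we have
\begin{equation}\label{euler}
[\rho]-\sum_{j\geq0}(-1)^j[E_j]=u\,\lambda\,[\rho].
\end{equation}
The character of $\rho$ vanishes on $3$-cycles, and the remaining values are as follows.
\[
\begin{array}{c|c|r|r|l}
g&\text{class size}&\rho&\sgn&\lambda\\ \hline
1&1&3&1&(1-a)^2(1-b)^3\\
\text{double transposition}&3&-1&1&(1-a)^2(1-b)(1+b)^2\\
\text{transposition}&6&1&-1&(1-a^2)(1-b)^2(1+b)\\
\text{$4$-cycle}&6&-1&-1&(1-a^2)(1+b)(1+b^2)
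\end{array}
\]
Hence the multiplicities of $\rho$ and $\sgn$ in $\lambda[\rho]$ are
\begin{align*}
\langle\lambda\rho,\rho\rangle&=\tfrac12(1-a)(1-b+b^2)\big((1-a)(1-b)+(1+a)(1+b)\big)\\
&=(1-a)(1+ab)(1-b+b^2),\\
\langle\lambda\rho,\sgn\rangle&=\tfrac12b(1-a)\big((1+a)(1+b)-(1-a)(1-b)\big)=b(1-a)(a+b).
\end{align*}
Comparing multiplicities of $\rho$ in \eqref{euler} gives $u=\langle\lambda\rho,\rho\rangle^{-1}$. Thus the multiplicity of $\sgn$ on the left of \eqref{euler} is
\[
\frac{b(a+b)}{(1+ab)(1-b+b^2)}.
\]
For $i\geq1$, the coefficient of $a^i$ in this series is $(-1)^{i-1}b^i$ times
\[
\frac{1-b^2}{1-b+b^2}=1+\frac{b-b^2-2b^3}{1+b^3},
\]
and every coefficient of the latter series is non-zero. So all monomials $a^ib^{i+j}$ with $i\geq1$ and $j\geq0$ occur. Exactly $\lfloor r^2/4\rfloor$ of them have total degree at most $r$, and these must come from $E_0,\dots,E_{r-1}$. Therefore
\[
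\beta_0+\cdots+\beta_{r-1}\geq\lfloor r^2/4\rfloor
\]
for all $r$, and the sequence is unbounded.
\end{proof}

The modules $Y_k$ will be cut out by idempotents. Since $R$ is not local, we must check that these split.

\begin{lemma}\label{idempotent}
The category $\mathcal C_L$ is idempotent complete.
\end{lemma}
\begin{proof}
Put $A=\sEnd(X)$. An endomorphism of $X$ is a $G$-equivariant map $\Spec S\to\End_\C(\rho)$. Along $C$ its values commute with $D$, so they act on the line $\sigma$ by scalars. Since $\sigma$ occurs in no irreducible representation of $G$ other than $\rho$, this defines an algebra map
\[
\varepsilon\colon A\to\C[C]=\C[t^{\pm1}].
\]
It is surjective, because $\diag(t_2^{\pm1}+t_3^{\pm1},\,t_1^{\pm1}+t_3^{\pm1},\,t_1^{\pm1}+t_2^{\pm1})$ maps to $2t^{\pm1}$.

By \ref{local}, $A$ has exactly one simple module over each closed point of $Z$, and no others. As $C\to Z$ is surjective, every simple $A$-module factors through $\varepsilon$. Thus $\ker\varepsilon$ lies in the Jacobson radical. Since $\C[t^{\pm1}]$ is a principal ideal domain, Nakayama's lemma shows that all finitely generated projective $A$-modules are free.

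Consequently the image of $\add M$ in $\mathcal C_L$ is equivalent to $\proj A$, which is idempotent complete. By \ref{reduction}, so is $\mathcal T_L$. Finally, the equivalence \eqref{buch} factors as
\[
\mathcal C_L\xrightarrow{\Hom_R(M,-)}\mathcal T_L\xrightarrow{\Hom_\Lambda(\Hom_R(M,L),-)}\Db(\md B)/\Kb(\proj B),
\]
so every idempotent of $\mathcal C_L$ splits.
\end{proof}

\begin{prop}\label{patch}
For each $k\geq0$ there is $Y_k\in\mathcal C_L$ whose completion is isomorphic in $\mathcal C_{\wh L}$ to $\Omega^{3k}\wh X$ at $\m_0$, and to $\wh X$ at every other closed point. The module $N_k:=L\oplus Y_k$ is CM and gives an NCCR.
\end{prop}
\begin{proof}
Put $K=\Omega^{3k}X$, and fix a non-special closed point $\n\in Z$. By \ref{local}(3), $X$ and $K$ become isomorphic after completion at $\n$. Choose $\varphi\in\sHom(X,K)$ congruent modulo $\n$ to such an isomorphism. Then $\varphi$ is invertible over $\wh R_\n$ by Nakayama's lemma, and hence over $R_\n$. Clearing denominators, we find $\psi\in\sHom(K,X)$ and $h\in R\setminus\n$ with
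\[
\varphi\psi=h\cdot1_X,\qquad\psi\varphi=h\cdot1_K
\]
in $\mathcal C_L$. After multiplying $\psi$ and $h$ by a common factor, we may assume that $h$ vanishes at all special points.

Let $I\subset R$ be the annihilator of $\sEnd(X\oplus K)$. Its zero set is the irreducible curve $Z$, so $R/(I,h)$ is Artinian. Let $f\in R$ lift the idempotent of this ring which vanishes at $\m_0$ and nowhere else. Then $f(1-f)\equiv ch$ modulo $I$, for some $c\in R$. Direct multiplication now shows that
\[
e=\begin{pmatrix}f&\varphi\\ c\psi&1-f\end{pmatrix}\in\sEnd(X\oplus K)
\]
is idempotent. By \ref{idempotent} we have $X\oplus K\cong Y_k\oplus Y'_k$, where $Y_k$ and $Y'_k$ are the images of $e$ and $1-e$.

Complete at a closed point $\m$. If $f\notin\m$, the upper left entry of $e$ and the lower right entry of $1-e$ are invertible. So $\wh X$ is a summand of $\wh Y_k$ and $\wh K$ is a summand of $\wh Y'_k$, and the Krull--Schmidt property gives $\wh Y_k\cong\wh X$. This applies at $\m_1$ and $\m_2$. Similarly $\wh Y_k\cong\wh K$ if $1-f\notin\m$, which applies at $\m_0$. At any other point at least one of the two cases holds, and there $\wh K\cong\wh X$ by \ref{local}.

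Being an NCCR can be checked on completions, so $N_k$ gives an NCCR by \ref{mutation}. It is CM because $R\in\add N_k$.
\end{proof}

This proves \ref{mainintro}(1), and we can now finish the proof of the main theorem.

\begin{thm}\label{main}
If $k\neq l$, then $\End_R(N_k)$ and $\End_R(N_l)$ are not derived equivalent relative to $L$. The same holds after base change to $R[z_1,\dots,z_r]$, for any $r$.
\end{thm}
\begin{proof}
(i) We first define an invariant. For $n\in\Z$, let $\beta^{(n)}$ be the Betti sequence of $\mu^n\wh M$ at a special point. By \ref{unbounded} and \eqref{shift} these sequences are unbounded. They are also pairwise distinct, since otherwise they would be eventually periodic. Say that a module containing $L$ and giving an NCCR has \emph{level $n$} at a closed point if the Betti sequence of its completion is defined and equals $\beta^{(n)}$.

At a non-special point of $Z$, every $\mu^n\wh M$ has bounded Betti sequence by \ref{local}(3), and so has no level. Hence the set of levels of $N_k$ is $\{0,3k\}$. Levels depend only on additive categories, so they also make sense for tilting complexes containing the projective module that corresponds to $L$.\\
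(ii) Put $\Gamma=\End_R(N_k)$, and let $P$ be a tilting complex over $\Gamma$ with $\Hom_R(N_k,L)\in\add P$. At each closed point $\m\in Z$, \ref{complements} attaches an integer $n(\m)$ to $\wh P$. We claim that $n(\m)$ is constant.

The $\Gamma$-module $\underline\Gamma=\sEnd(N_k)$ has support $Z$, and $\RHom_\Gamma(-,\underline\Gamma)$ kills $\Hom_R(N_k,L)$. So by \ref{complements}(1), the completion at $\m$ of
\[
Q=\RHom_\Gamma(P,\underline\Gamma)
\]
has non-zero cohomology in degree $-n(\m)$ and in no other degree. The supports of the finitely generated $R$-modules $H^i(Q)$ therefore partition $Z$ into finitely many disjoint closed subsets. As $Z$ is connected, $n(\m)$ is a constant $n$. By \ref{complements}(2), the set of levels of $P$ is $\{n,3k+n\}$.\\
(iii) An equivalence relative to $L$ sends $\End_R(N_l)$ to a complex $P$ as in (ii). It gives a ring isomorphism $\End_R(N_l)\cong\End(P)$ which matches the projective modules coming from $\add L$. Both rings have centre $R$ \cite{Ri}, so this isomorphism permutes the closed points and identifies the corresponding completions. Thus $N_l$ and $P$ have the same set of levels, that is, $\{0,3l\}=\{n,3k+n\}$. Since $k,l\geq0$, we get $k=l$.

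After adjoining variables, $Z$ is replaced by the connected set $Z\times\mathbb A^r$. The completions are replaced by power series rings over them, which does not change Betti sequences. So the same proof applies.
\end{proof}

\section{Dimension Four}\label{foursection}

We now prove \ref{fourintro}. Until \ref{four}, $R$ is complete local of dimension four, with maximal ideal $\m$ and punctured spectrum $U$. The first step rules out the behaviour found in \ref{unbounded}.

\begin{lemma}\label{null}
Suppose that $N=N'\oplus X$ gives an NCCR, where $N'\neq0$ and $X\notin\add N'$ is indecomposable. Form $\Omega$ and $A=\sEnd(X)$ in $\mathcal C_{N'}$.\\
\t{(1)} If $\dim_RA\geq1$, then $\Omega X\cong\Omega^{-1}X$.\\
\t{(2)} If $\dim_RA\geq2$, then $\Omega X\cong X$.
\end{lemma}
\begin{proof}
Put $\Gamma=\End_R(N)$ and $T=\Hom_R(N,\mu N)$. Write $\chi=\sum(-1)^i\dim_\C\Ext^i_\Gamma$, and let $\Sigma$ be the unique simple $A$-module. Since $\dim_RA\geq1$, there is a non-zero $V\in\md A$ of dimension one and an element $x\in\m$ acting injectively on it. Then $\chi(V/xV,\Sigma)=0$, and $V/xV\neq0$ is filtered by copies of $\Sigma$. Hence $\chi(\Sigma,\Sigma)=0$.

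As $T$ is reflexive, the local cohomology module $W=H^2_\m(T)$ has finite length. As $\Hom_R(N',\mu N)$ is CM, $W$ is filtered by copies of $\Sigma$. So $\chi(W,W)=0$. We show that this forces $W=0$.

By \ref{IW}, $\Ext^1_\Gamma(T,T)$ has finite length. An exact sequence $0\to T'\to F\to T\to0$ with $F$ projective gives
\[
0\to\End_\Gamma(T)\to\Hom_\Gamma(F,T)\to\Hom_\Gamma(T',T)\to\Ext^1_\Gamma(T,T)\to0.
\]
The first term is CM and the next two have depth at least two, so $\Ext^1_\Gamma(T,T)=0$ by the depth lemma. By \eqref{duality} and local duality,
\[
H^3\RHom_\Gamma(T,\RG_\m T)=H^3_\m\RHom_\Gamma(T,T)=0.
\]
The lowest cohomology of $\RG_\m T$ is $W$, in degree two. Hence for every module $V'$, the group $\Ext^1_\Gamma(V',W)$ embeds in $H^3\RHom_\Gamma(V',\RG_\m T)$. Taking $V'=T$ gives $\Ext^1_\Gamma(T,W)=0$. Taking $V'=W$ embeds $\Ext^1_\Gamma(W,W)$ in $\Ext^3_\Gamma(W,T)$, which is dual to $\Ext^1_\Gamma(T,W)=0$. Thus $\Ext^1_\Gamma(W,W)$ vanishes, and so does its dual $\Ext^3_\Gamma(W,W)$. Now $\chi(W,W)=0$ implies $W=0$.

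So $\depth T\geq3$, and by \ref{IW} $T$ is a tilting module with $\pd T\leq1$. The integer $n$ attached to $T$ by \ref{complements} satisfies $\Ext_\Gamma^{-n}(T,\Sigma)\neq0$, so $n\in\{0,-1\}$. If $n=0$, then $\add T=\add\Gamma$. In this case $\Omega X\cong X$, and both conclusions hold.

If $n=-1$, then $T$ is the tilting module of \ref{mutation}, whose reflexive hull is $\Hom_R(N,\mu^{-1}N)$. Thus $\Omega X\cong\Omega^{-1}X$. Moreover $T$ is reflexive, hence projective at primes of height at most two. So the left $\add N'$-approximation of $X$ splits at these primes, and $\dim_RA\leq1$.
\end{proof}

Fix $M$ giving an NCCR $\Lambda$, and let $\mathcal Q$ be the quotient of $\Db(\md\Lambda)$ by the complexes with finite length cohomology. Then $\Hom_{\mathcal Q}(P,Q)=H^0\RG(U,\RHom_\Lambda(P,Q))$.

\begin{defin}
Let $N=\bigoplus N_i$ give an NCCR, with the $N_i$ indecomposable and pairwise non-isomorphic. A tilting complex $P=\bigoplus P_i$ over $\Lambda$ \emph{represents} $N$ if $P_i\cong\Hom_R(M,N_i)$ in $\mathcal Q$ for all $i$.
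\end{defin}

In this case $\End(P)$ and $\End_R(N)$ are both CM, so both are identified with $\End_{\mathcal Q}(P)$.

\begin{prop}\label{step}
Suppose that $P$ represents $N$. Then each of the two mutations $\mu^{\pm1}N$ at an indecomposable summand is represented by a tilting complex which differs from $P$ at most in the corresponding summand.
\end{prop}
\begin{proof}
Write $N=N'\oplus X$, and define $A$, $\Gamma$ and $\Sigma$ as in \ref{null} and its proof. Now put $T=\Hom_R(M,N)$. Take minimal right and left $\add N'$-approximations $N^+\to X$ and $X\to N^-$, and let
\[
\alpha^+\colon\Hom_R(M,N^+)\to\Hom_R(M,X),\qquad\alpha^-\colon\Hom_R(M,X)\to\Hom_R(M,N^-)
\]
be the induced maps. The two silting mutations of $P$ \cite[2.31]{AI} are tilting complexes by \eqref{duality}. In $\mathcal Q$ their new summands are the cocone of $\alpha^+$ and the cone of $\alpha^-$. The kernel of $\alpha^+$ is $\Hom_R(M,\Omega X)$. The map $\alpha^-$ is injective, and the reflexive hull of its cokernel is $\Hom_R(M,\Omega^{-1}X)$. Hence:
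\begin{itemize}
\item[$(+)$] $\mu N$ is represented as required if $\alpha^+$ is surjective on $U$.
\item[$(-)$] $\mu^{-1}N$ is represented as required if the cokernel of $\alpha^-$ is reflexive on $U$.
\end{itemize}
Outside $\Supp A$ both approximations split, and both conditions hold. This settles the case $\dim_RA=0$. If $\dim_RA\geq2$, then $\mu^{\pm1}N=N$ by \ref{null}(2), and there is nothing to prove.

Suppose that $\dim_RA=1$. By \ref{null}(1) we have $\mu N=\mu^{-1}N$, so it suffices to verify one of $(+)$ and $(-)$. Every $\p\in U\cap\Supp A$ has height three, and $T_\p$ is a tilting module of projective dimension at most one by \ref{IW}. Let $V$ be a simple $A_\p$-module. By the tilting theorem \cite{Mi}, exactly one of $T\otimes_\Gamma V$ and $\Tor_1^\Gamma(T,V)$ is non-zero, and the higher Tor groups vanish.

We claim that which of the two is non-zero does not depend on $\p$ or $V$. Choose a finitely generated $A$-submodule $V_0\subset V$ with $(V_0)_\p=V$, and choose $x\in\m\setminus\p$. Put $\theta=\sum(-1)^i\dim_\C\Tor^\Gamma_i(T,\Sigma)$. Computing the Euler characteristic of $T\otimes^{\mathbf L}_\Gamma V_0/xV_0$ in two ways gives
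\[
\length_A(V_0/xV_0)\cdot\theta=\length(R/(\p,x))\cdot\sum_i(-1)^i\length_{R_\p}\Tor_i^\Gamma(T,V).
\]
Thus the last sum always has the sign of $\theta$, which proves the claim.

If $T\otimes_\Gamma V=0$ for all $\p$ and $V$, then the cokernel $T\otimes_\Gamma A$ of $\alpha^+$ vanishes on $U$, and $(+)$ applies.

Otherwise $T\otimes_\Gamma V\neq0$ for all $\p$ and $V$. Let $E$ be the cokernel of $\alpha^-_\p$, and let $Q\in\md\Lambda_\p$. Then $\Ext^2_{\Lambda_\p}(E,Q)$ is the cokernel of $\Ext^1_{\Lambda_\p}(\alpha^-_\p,Q)$. By the approximation property, this is the largest quotient of the $\Gamma_\p$-module $\Ext^1_{\Lambda_\p}(T_\p,Q)$ that is an $A_\p$-module. By the tilting theorem, $T\otimes_\Gamma-$ kills $\Ext^1_{\Lambda_\p}(T_\p,Q)$, and so kills all its quotients. Hence $\Ext^2_{\Lambda_\p}(E,Q)$ has no simple quotient, and is zero. So $\pd E\leq1$, and $\depth E\geq2$. As $\alpha^-$ splits at all smaller primes, $E$ is reflexive, and $(-)$ applies.
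\end{proof}

It remains to assemble the local complexes.

\begin{thm}\label{four}
Let $R$ be finitely generated over $\C$, of dimension four. Suppose that $M$ and $N$ give NCCRs, and let $L\in\add M\cap\add N$. Assume that for every maximal ideal $\m$ with $\depth\Hom_R(M,N)_\m=2$, the module $\wh N$ is obtained from $\wh M$ by finitely many mutations at indecomposable summands outside $\add\wh L$. Then $\End_R(M)$ and $\End_R(N)$ are derived equivalent relative to $L$.
\end{thm}
\begin{proof}
Put $\Lambda=\End_R(M)$ and $T=\Hom_R(M,N)$. The closed points where $T$ has depth two form the support of $\Ext^2_\Lambda(T,\Lambda)$. By \ref{IW} this is a finite set $F$, and $T$ is tilting away from $F$.

Let $\m\in F$. The module $\wh M$ is represented by a projective generator. Applying \ref{step} repeatedly, $\wh N$ is represented by a tilting complex whose additive closure contains $\Hom_{\wh R}(\wh M,\wh L)$. Restoring multiplicities gives such a tilting complex $P_\m$ which is isomorphic to $\wh T$ in $\mathcal Q$. An isomorphism in a Verdier quotient is given by a roof, so there are triangles
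\[
V\to\wh T\to Q\to V[1],\qquad P_\m\to Q\to V'\to P_\m[1]
\]
in which $V$ and $V'$ have finite length cohomology.

We may regard $V$ and $V'$ as objects of $\Db(\md\Lambda)$ supported at $\m$. Morphisms between such an object and any other are unchanged by completion. So both cones can be formed in $\Db(\md\Lambda)$, starting from $T$, and this alters nothing away from $\m$. Do this for each $\m\in F$ in turn, call the result $P'$, and set $P=\Hom_R(M,L)\oplus P'$.

Every completion of $P$ is a tilting complex. So $P$ has no self-extensions in non-zero degrees. Also, if $\RHom_\Lambda(P,Y)=0$ for an unbounded complex $Y$, then $Y\otimes_R\wh R_\m=0$ for all maximal ideals $\m$, and so $Y=0$. Hence $P$ is a tilting complex.

Finally, $\End(P)$ and $\End_R(L\oplus N)$ are CM and agree away from $F$. They are therefore isomorphic, with the summand $\Hom_R(M,L)$ corresponding to $L$. Rickard's theorem \cite{Ri} gives the required equivalence.
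\end{proof}

\begin{remark}
The proof of \ref{null} uses that $\chi(W,W)>0$ for a non-zero finite length module $W$ with $\Ext^1(W,W)=0$. In dimension five the form $\chi$ is skew-symmetric and gives no information. By \ref{unbounded}, the conclusion of \ref{null}(1) is then false.
\end{remark}

\end{document}
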